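\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}[thmintro]{Corollary}
\renewcommand{\thethmintro}{\Alph{thmintro}}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Oo}{\mathcal O}
\newcommand{\G}{\mathcal G}
\newcommand{\Sp}{\mathfrak S}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ex}{\mathrm e}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\ci}{\operatorname{ci}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Li}{\operatorname{Li}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\preceq}{\preccurlyeq}

\begin{document}

\title{Uncountable Gaps in Hardy Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

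\begin{abstract}
We show that, with three kinds of exceptions, a gap of any character in a Liouville closed analytic Hardy field is filled in an analytic Hardy field extension as soon as a continuous germ fills it. Exceptions of all three kinds exist. We also answer several questions of Aschenbrenner and van den Dries. For example, a maximal analytic Hardy field need not be a maximal Hardy field, and under the Open Coloring Axiom all maximal Hardy fields are complete and none is closed under composition.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\noindent
Aschenbrenner and van den Dries \cite[Theorem~A]{AD} proved that for countable subsets $A<B$ of an analytic Hardy field $H$, some analytic Hardy field extension of $H$ has an element between $A$ and $B$. This refines their result with van der Hoeven \cite{ADHfgh} on arbitrary Hardy fields, and it underlies the embedding theorems in \cite{AD,ADshort}. Here we allow $A$ and $B$ to be uncountable.

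By a \emph{gap} in $H$ we mean a pair $A<B$ of nonempty subsets of $H$ such that $A$ has no largest element, $B$ has no least element, and no element of $H$ lies between them. (Pairs with a missing side or an endpoint are settled by \cite[Corollary~2.5]{AD}.) Its \emph{character} is $(\alpha,\beta^*)$, where $\alpha=\cf(A)$ and $\beta=\ci(B)$. A germ $f$ \emph{fills} the gap if for all $a\in A$ and $b\in B$ we have $a(t)<f(t)<b(t)$, eventually.

A gap can only be filled in a Hardy field extension if some continuous germ fills it. For countable gaps this condition is automatic, and one may hope that it is sufficient in general. We show that it is, outside three exceptional classes. To state this, call a gap \emph{logarithmic} if it arises from $\N<H^{>\R}$ by finitely many applications of $y\mapsto h+y$ ($h\in H$), $y\mapsto -y$, $\exp$, and $\log$. Let $\Sp$ be the set of regular cardinals that are the length of an unbounded increasing sequence in $\N^{\N}$, ordered by eventual domination. The least element of $\Sp$ is the bounding number $\fb>\omega$, and no element of $\Sp$ exceeds the dominating number $\mathfrak d$; see \cite[Section~2]{Blass}.

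\begin{thmintro}\label{thmA}
Let $H\supseteq\R$ be a Liouville closed analytic Hardy field, and suppose a gap in $H$ of character $(\alpha,\beta^*)$ is filled by a continuous germ. Then it is filled in an analytic Hardy field extension of $H$, except possibly when
\begin{enumerate}
\item[(i)] $\alpha=\beta>\omega$, or
\item[(ii)] $\alpha,\beta\in\Sp$, or
\item[(iii)] the gap is logarithmic and $\ci(H^{>\R})>\omega$.
\end{enumerate}
\end{thmintro}

\noindent
The case $\alpha=\beta=\omega$ is the theorem of \cite{AD}, which we quote. The case $\alpha\ne\beta$ is proved in Sections~\ref{sec:gaps} and~\ref{sec:A}. If $\fb=\mathfrak d$, as under CH or Martin's Axiom, then (ii) is part of (i). For many Hardy fields one side of the gap can now be arbitrary:

\begin{corintro}\label{corB}
Let $H\supseteq\R$ be an analytic Hardy field with $\ci(H^{>\R})=\omega$, and let $A<B$ be subsets of $H$, at least one of them countable. Then $A<y<B$ for some $y$ in an analytic Hardy field extension of $H$ iff some continuous germ lies strictly between $A$ and $B$. This is so whenever $|A|,|B|<\fb$.
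\end{corintro}

\noindent
In Section~\ref{sec:C} we show that each exception in Theorem~\ref{thmA} occurs.

\begin{thmintro}\label{thmC}
\textup{(1)} Let $\kappa>\omega$ be a regular cardinal such that $\mathcal P(\N)/\mathrm{fin}$ has a $(\kappa,\kappa^*)$-gap; by Hausdorff \textup{\cite{Hau}}, $\kappa=\omega_1$ qualifies. Then some analytic Hardy field $H\supseteq\R$ has elements $\ell_\xi>\R$ $(\xi<\kappa)$, with $\ell_\zeta\prec\ell_\xi$ for $\xi<\zeta$, such that each of
\[ \N\ <\ \{\ell_\xi:\xi<\kappa\},\qquad \{\ell_\xi'/\ell_\xi^2:\xi<\kappa\}\ <\ \{\ell_\xi':\xi<\kappa\} \]
is filled by a continuous germ, but is filled in no Hardy field extension of $H$.

\textup{(2)} For all $\alpha,\beta\in\Sp$, some analytic Hardy field has a gap of character $(\alpha,\beta^*)$ that is filled by a continuous germ, but by no germ lying in a Hardy field.
\end{thmintro}

\noindent
Thus for distinct uncountable regular $\alpha$, $\beta$ the answer is exact: a continuous filling is enough for all gaps of character $(\alpha,\beta^*)$ iff $\alpha\notin\Sp$ or $\beta\notin\Sp$. Part (1) shows that \cite[Theorem~A]{AD} fails for $|A|=\aleph_0$, $|B|=\aleph_1$ in every model of ZFC. It also gives a negative answer to the question in \cite[Section~4]{AD} whether maximal Hardy fields are dense in their Hausdorff field extensions. We have no general criterion for an individual gap of kind (i), (ii), or (iii) to be fillable.

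Section~\ref{sec:D} treats cauchy gaps and the questions, raised in the introductions of \cite{AD,ADHfgh}, on how the various notions of maximality compare.

\begin{thmintro}\label{thmD}
Each maximal analytic Hardy field is contained in exactly one maximal Hardy field. Some maximal analytic Hardy field of cofinality $\fb$ is not a maximal Hardy field. If $\fb=2^{\aleph_0}$, then some maximal Hardy field is analytic.
\end{thmintro}

\noindent
Section~\ref{sec:set} answers the six consistency questions of \cite[Section~8]{AD}, all positively.

\subsection*{Notations and conventions}
We use the notation of \cite{AD}. Thus $\Cc\supseteq\Cc^{<\infty}\supseteq\Cc^\infty\supseteq\Cc^\omega$ are the usual rings of germs at $+\infty$, and $x$ is the germ of the identity. For germs, $f\le g$ and $f<_{\ex}g$ mean that the inequality holds eventually, $f\preceq g$ means $f=O(g)$, and $f\prec g$ means $f=o(g)$. Call $f$, $g$ \emph{comparable} if $f\prec g$ or $g\prec f$. We put $f^\dagger:=f'/f$, and write $\exp_k$, $\log_k$ for iterates. ``Increasing'' is meant in the weak sense. A germ is \emph{$H$-hardian} if it lies in a Hardy field extension of $H$, and \emph{hardian} if it lies in a Hardy field. If $\ell\in H^{>\R}$ has compositional inverse $\ell^{\inv}$, then $H\circ\ell^{\inv}$ is a Hardy field. The smallest Liouville closed Hardy field extension of $H\supseteq\R$ is $\Li(H)$. A subset of $\Cc$ is \emph{bounded} if it has an upper bound in $\Cc$; a union of fewer than $\fb$ bounded sets is bounded.

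We shall use the following known facts.
\begin{enumerate}
\item[(F1)] For $f\in\Cc^{<\infty}$ and $\varepsilon\in\Cc$, $\varepsilon>_{\ex}0$, there is $g\in\Cc^\omega$ with $|(f-g)^{(n)}|<_{\ex}\varepsilon$ for all $n$ \cite[Corollary~1.8]{AD}.
\item[(F2)] If a Hardy field $H$ is bounded, then so are its d-algebraic Hardy field extensions and $H\langle f\rangle$ for $H$-hardian $f$ \cite[Lemma~2.1]{AD}. Hence Hardy fields generated over $\R$ by fewer than $\fb$ germs are bounded.
\item[(F3)] If $H\supseteq\R$ is Liouville closed and $\phi\in\Cc$, $\phi>_{\ex}H$, then there is an $H$-hardian $z\in\Cc^\omega$ with $z>_{\ex}\phi$, and $z$ is d-transcendental over $H$ \cite[Corollary~2.5 and its proof]{AD}. Hence maximal and maximal analytic Hardy fields are unbounded, so have cofinality $\ge\fb$.
\item[(F4)] A d-algebraic Hardy field extension of an analytic Hardy field is analytic. (Apply the implicit function theorem to a minimal annihilator.)
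\end{enumerate}

\section{Gaps and Convex Subgroups}\label{sec:gaps}

\noindent
\emph{In this section $H\supseteq\R$ is a Liouville closed Hardy field, and $\Oo:=\{h\in H:h\preceq1\}$.} We identify a gap $A<B$ with the partition of $H$ it determines. A \emph{filler} of a gap is a continuous germ that fills it. Note that $A\le f\le B$ already makes $f\in\Cc$ a filler.

\subsection*{Interpolation}
The next lemma is Rothberger's argument \cite{Roth}, adapted to germs.

\begin{lemma}\label{roth}
Let $(a_\xi)_{\xi<\alpha}$ be an increasing sequence in $\Cc$ of infinite regular length $\alpha\notin\Sp$, and let $g_0,g_1,\ldots\in\Cc$ be upper bounds of it. Then some $q\in\Cc$ satisfies $a_\xi\le q\le g_n$ for all $\xi$, $n$.
\end{lemma}
\begin{proof}
Arrange that all functions are defined on $[0,\infty)$, with $g_{n+1}\le g_n$ there. Let $\tau_\xi(n)$ be the least integer $\tau\ge n$ with $a_\xi\le g_n$ on $[\tau,\infty)$. For $\xi<\zeta$ we have $\tau_\xi\le\tau_\zeta$, eventually. As $\alpha\notin\Sp$, a strictly increasing $T\colon\N\to\N$ eventually dominates each $\tau_\xi$. Take continuous $q$ with $g_{n+1}\le q\le g_n$ on $[T(n+1),T(n+2)]$ for all $n$.
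\end{proof}

\noindent
In particular, if $\cf(A)\notin\Sp$, then any countably many fillers of $A<B$ have a filler below all of them. If $\ci(B)\notin\Sp$, the same holds with ``above''.

\subsection*{Edges}
For a gap $\G$ and $h\in H$ we have the gaps $h+\G$, $-\G$, $\exp\G$, and also $\log\G$ if the lower part of $\G$ has a positive element. Gaps connected by finitely many such operations are called \emph{equivalent}. The operations preserve $\{\alpha,\beta\}$. They carry fillers to fillers, $H$-hardian germs to $H$-hardian germs, and, if $H$ is analytic, analytic germs to analytic germs. We call a gap \emph{asymmetric} if $\alpha\neq\beta$.

For a convex additive subgroup $D\ne\{0\},H$ of $H$, its \emph{edge} $\G(D)$ is the gap $D<H^{>D}$. A germ $f>_{\ex}0$ fills it iff $d\prec f\prec h$ for all $d\in D$ and $h\in H^{>D}$. The logarithmic gaps are those equivalent to $\G(\Oo)$. The following is well known in the theory of cuts; cf.~\cite{Kuh}.

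\begin{lemma}\label{edge}
Let $\G=(A,B)$ be an asymmetric gap and $D:=\{d\in H:d+A=A\}$. Then $\G=h+\G(D)$ or $\G=h-\G(D)$ for some $h\in H$.
\end{lemma}
\begin{proof}
The subgroup $D$ is convex, and $S:=H^{>D}$ equals $B-A$. If some $a+D$ with $a\in A$ is cofinal in $A$, then $\G=a+\G(D)$. Otherwise choose for each $a\in A$ an $s_a\in S$ with $a+s_a\in A$. If $a$ ranges over a cofinal subset of $A$, then $s_a$ ranges over a coinitial subset of $S$, since $s_a<b-a$ for all $b\in B$. Conversely, choose for $s\in S$ an $a_s\in A$ with $a_s+s\in B$. Then $a_s>a$ whenever $s\le s_a$. Hence $\cf(A)=\ci(S)$. By symmetry, either $\G=b-\G(D)$ for some $b\in B$, or $\ci(B)=\ci(S)$. It remains to use $\cf(A)\ne\ci(B)$.
\end{proof}

\begin{lemma}\label{der}
Let $D$ be a convex subgroup with $\Oo\subsetneq D\subsetneq H$, and $D':=\{d':d\in D\}$. Then:
\begin{enumerate}
\item[(i)] $D'=GD$ for some $G\in H^{>}$;
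\item[(ii)] each antiderivative of a filler of $\G(D')$ fills $\G(D)$;
\item[(iii)] for each filler $f$ of $\G(D)$ there are $\Cc^1$-fillers $f_-\le f\le f_+$ of $\G(D)$ whose derivatives fill $\G(D')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $H$ is closed under integration, l'H\^opital's rule shows that $D'$ is a convex subgroup, that $(H^{>D})'=H^{>D'}$, and that (ii) holds. Take $g\in D$ with $g>\R$, and with $g^2\notin D$ if possible. Put $G:=g^\dagger$. We speak of Case~1 if $g^2\notin D$, and of Case~2 if $D$ is closed under squaring. For $h\ge g$ in $H$, the germs $h/g^{1/2}$ and $\log g+1/h$ are eventually increasing, and $h/g^3$ is eventually decreasing if $h\le g^2$. So for $h\ge g$ in $D$ we have $Gh/2\le h'\le 3Gh$ in Case~1, and $Gh/2\le h'\le Gh^2$ in Case~2. This gives (i).

For (iii) we work on a suitable halfline $[t_0,\infty)$. Put $m(t):=\inf_{s\ge t}f(s)/g(s)^{1/2}$ and $u:=mg^{1/2}$. Then $u\le f$, and $u\ge h$ for all $h\ge g$ in $D$, because $h/g^{1/2}$ increases. So $u$ fills $\G(D)$ and $Gu$ fills $\G(D')$. As $m$ is increasing, $\int_{t_0}^tGu\le 2m(t)g(t)^{1/2}\le 2f(t)$. Thus $f_-(t):=\frac12\int_{t_0}^tGu$ works, by (ii).

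In Case~1, put $m(t):=\sup_{s\ge t}f(s)/g(s)^3$ and $u:=mg^3$. Then $f\le u\le h$ for all $h\in H$ with $D<h\le g^2$, so $u$ fills $\G(D)$. As $m$ is decreasing, $\int_{t_0}^tGu\ge m(t)\big(g(t)^3-g(t_0)^3\big)/3$. Thus $f_+(t):=4\int_{t_0}^tGu$ works.

In Case~2, put $\ell:=\log g$, $m(t):=\inf_{s\ge t}\big(\ell(s)+1/f(s)\big)$, and $u:=1/(m-\ell)$. Then $f\le u\le h$ for all $h\in H^{>D}$, because $\ell+1/h$ increases. So $u$ and $u^2$ fill $\G(D)$. As $m$ is increasing,
\[ \int_{t_0}^tGu^2\ \ge\ \int_{t_0}^t\frac{\ell'(s)\,ds}{\big(m(t)-\ell(s)\big)^2}\ =\ u(t)-o(1). \]
Thus $f_+(t):=1+\int_{t_0}^tGu^2$ works.
\end{proof}

\begin{lemma}\label{structure}
Every asymmetric gap that is not logarithmic is equivalent to $\G(D_0)$ for a convex subgroup $D_0$ with $\Oo\subsetneq D_0\subsetneq H$ such that one of the following holds:
\begin{enumerate}
\item[(W)] $\exp(D_0)\subseteq D_0$;
\item[(N)] there are convex subgroups $D_0\supsetneq D_1\supsetneq\cdots\supsetneq\Oo$, elements $\phi_i\in H$, and signs $\varepsilon_i=\pm1$, with $\log\G(D_i')=\phi_i+\varepsilon_i\G(D_{i+1})$ for all $i$.
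\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{edge} the gap is equivalent to an edge $\G(D)$. For any $D$ whose edge is equivalent to the given gap, put $D^*:=\{d\in H:\ex^dD=D\}\supseteq\Oo$. Lemma~\ref{edge} gives $\log\G(D)=h\pm\G(D^*)$ with $h\in H$. So $\G(D^*)$ is equivalent to the given gap, and thus $D^*\ne\Oo$. Set $D_0:=D^*$ and $D_{i+1}:=D_i^*$. Lemma~\ref{der}(i) yields $\phi_i$, $\varepsilon_i$ as in (N). From $1\in D_i$ we get $\exp(D_{i+1})\subseteq D_i$, so $D_{i+1}\subseteq D_i$. If all these inclusions are strict, then (N) holds. If $D_{i+1}=D_i$, then (W) holds with $D_i$ in place of $D_0$.
\end{proof}

\section{Proof of Theorem~\ref{thmA}}\label{sec:A}

\noindent
We fill an edge by solving an infinite triangular system of differential equations. On a bounded interval we prescribe one unknown and integrate to get the earlier ones, and the prescribed unknown moves down the system as time goes on. Prescribing an iterated logarithmic derivative and integrating back is an idea of Sj\"odin \cite{S}, developed further in \cite{ADHfgh}. Here the prescribed germs come from continuous fillers rather than from countably many elements of $H$.

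\subsection*{Recognizing hardian germs}
The first lemma is the usual dominant term argument. The second is \cite[Lemma~2.3, Corollary~2.4]{AD} for several germs.

\begin{lemma}\label{hardian}
Let $H\supseteq\R$ be a Hardy field with $\log(H^>)\subseteq H$. Let $(Z_j)$ be a family of pairwise comparable germs in $\Cc^{<\infty}$, each tending to $+\infty$ and comparable to all $h\in H^\times$. Suppose each $Z_j'$ has the form $h\ex^{\pm Z_k}$ with $h\in H$. Then the $\ex^{Z_j}$ are algebraically independent over $H$ and generate a Hardy field over $H$. Each nonzero element of this field is asymptotic to a germ $h\prod_j\ex^{n_jZ_j}$, where $h\in H^\times$ and the $n_j$ are integers, almost all zero.
\end{lemma}
\begin{proof}
The quotient of two such germs with different exponents is $\pm\exp\big(h+\sum_jm_jZ_j\big)$, with $h\in H$ and some $m_j\neq0$. The nonzero summands here are pairwise comparable, so their sum tends to $\pm\infty$. Hence a nonzero Laurent polynomial in the $\ex^{Z_j}$ over $H$ is asymptotic to one of its terms, and so is a unit of $\Cc^{<\infty}$. The ring of these Laurent polynomials is closed under differentiation.
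\end{proof}

\begin{lemma}\label{copy}
Let $K_0\subseteq K$ be Hardy fields with $K$ bounded, and let $f=(f_j)$ be a family in $K$ that is differentially independent over $K_0$. Then there is a family $g=(g_j)$ of analytic germs with $(g_j-f_j)^{(n)}\prec h$ for all $j$, $n$ and all $h\in K^\times$. For any such $g$ we have $P(g)\sim P(f)$ for all nonzero differential polynomials $P$ over $K_0$. In particular, the $g_j$ generate a Hardy field over $K_0$.
\end{lemma}
\begin{proof}
Existence follows from (F1). By Taylor expansion at $f$, the germ $P(g)-P(f)$ is a $K$-linear combination of nonempty products of germs $(g_j-f_j)^{(n)}$. It is therefore $\prec P(f)\in K^\times$.
\end{proof}

\noindent
\emph{In the rest of this section $H\supseteq\R$ is a Liouville closed Hardy field, and $D$, $D_i$ are convex subgroups strictly between $\Oo$ and $H$.}

\begin{cor}\label{system}
Let $\phi_i\in H$ and $\varepsilon_i=\pm1$, and suppose $Z_i\in\Cc$ fills $\G(D_i)$, with
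\[ Z_i'\ =\ \exp(\phi_i+\varepsilon_iZ_{i+1}),\qquad Z_{i+1}\prec Z_i\qquad(i=0,1,2,\dots). \]
Then $\G(D_0)$ is filled by an analytic $H$-hardian germ.
\end{cor}
\begin{proof}
The equations give $Z_i\in\Cc^{<\infty}$, so Lemma~\ref{hardian} applies. Put $y:=\ex^{Z_0}$ and $K_0:=\R\langle\ex^{\phi_0},\ex^{\phi_1},\dots\rangle$. Define $R_i\in K_0\langle Y\rangle$ by $R_0:=Y$ and $R_{i+1}:=(\ex^{-\phi_i}R_i^\dagger)^{\varepsilon_i}$. Then $R_i(y)=\ex^{Z_i}$, so $y$ is d-transcendental over $K_0$. The Hardy field $K_0\langle y\rangle$ is bounded by (F2). Lemma~\ref{copy} gives an analytic $\tilde y$ with $R_i(\tilde y)\sim\ex^{Z_i}$ for all $i$. The germs $\tilde Z_i:=\log R_i(\tilde y)=Z_i+o(1)$ satisfy the same hypotheses as the $Z_i$. Hence $\tilde Z_0=\log\tilde y$ is $H$-hardian, by Lemma~\ref{hardian}.
\end{proof}

\subsection*{Case (W)}
Call $g\in\Cc$ \emph{regular} if $g\ge x$ and both $g$ and $x+1/g$ are eventually increasing. Such $g$ is eventually locally Lipschitz, with $g'\le g^2$ almost everywhere. Hardian germs $\ge x$ are regular.

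\begin{lemma}\label{tower}
Let $g$ be regular and $f\in\Cc$, with $\exp_k(g)\le f$ for all $k$. Then there are germs $Z_i$ with $Z_i'=\ex^{Z_{i+1}}$, $Z_{i+1}\prec Z_i$, and $g\le Z_i\le f$, for all $i$.
\end{lemma}
\begin{proof}
Take $1\le T_0<T_1<\cdots$ tending to infinity, such that the conditions of regularity hold on $[T_0,\infty)$ and $\exp_{2n+2}(g)\le f$ on $[T_n,\infty)$. Define continuous functions $Z_i$ on $[T_0,\infty)$ by
\[ Z_i=g\ \text{ on }[T_0,T_i],\qquad Z_i'=\ex^{Z_{i+1}}\ \text{ on }[T_i,\infty). \]
On each $[T_0,T_n]$ this is a downward recursion, starting from $Z_i=g$ for $i\ge n$. All $Z_i$ are increasing. The difference $Z_i-Z_{i+1}$ vanishes on $[T_0,T_i]$. Its derivative is $\ex^g-g'>0$ almost everywhere on $[T_i,T_{i+1}]$, and is $\ex^{Z_{i+1}}-\ex^{Z_{i+2}}$ afterwards. By downward induction on $[T_0,T_n]$, all these differences are increasing. So $Z_i\ge Z_{i+1}\ge g$.

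Moreover, each $Z_{i+1}-Z_{i+2}$ is eventually above a positive constant, and hence $Z_i-Z_{i+1}\to\infty$. Thus $Z_{i+1}'/Z_i'\to0$, which gives $Z_{i+1}\prec Z_i$. Finally,
\[ Z_i(t)\ \le\ g(t)+t\ex^{Z_{i+1}(t)}\ \le\ \exp_2\big(Z_{i+1}(t)\big), \]
since $t\le g(t)\le Z_{i+1}(t)$. So $Z_0\le\exp_{2n+2}(g)\le f$ on $[T_n,T_{n+1}]$.
\end{proof}

\begin{prop}\label{caseW}
Suppose $\exp(D)\subseteq D$, the gap $\G(D)$ has a filler, and $\cf(D)$, $\ci(H^{>D})$ are not both in $\Sp$. Then $\G(D)$ is filled by an analytic $H$-hardian germ.
\end{prop}
\begin{proof}
Assume first that $x\in D$. If $q$ is a filler, then so are $\exp_k(q)$, $\log_k(q)$, and the increasing germ $t\mapsto\inf_{s\ge t}q(s)$. We claim that there are fillers $g$, $f$ as in Lemma~\ref{tower}.

Suppose $\cf(D)\notin\Sp$, and let $f$ be any filler. Lemma~\ref{roth} gives an increasing filler $q$ with $q\le\log_k(f)$ for all $k$. Define $g$ by
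\[ 1/g(t)\ :=\ \max_{0\le u\le1}\big(1/q(t-u)-u\big). \]
Then $g$ is increasing and $g\le q$. For $t_0$ with $q\ge1$ on $[t_0,\infty)$ and $t\ge t_0+1$ we have $t+1/g(t)=\max_{t_0\le s\le t}\big(s+1/q(s)\big)$, which increases with $t$. Each $h\ge x$ in $D$ is regular and $\le q$, so $h\le g$. Thus $g$ is a regular filler, as required.

Suppose $\ci(H^{>D})\notin\Sp$. Take an increasing filler $q$ and set
\[ 1/g(t)\ :=\ \min_{0\le u\le1}\big(1/q(t+u)+u\big). \]
In the same way, $g$ is regular and $q\le g\le h$ for all $h\in H^{>D}$. Lemma~\ref{roth} gives a filler $f$ above all $\exp_k(g)$. This proves the claim.

The $Z_i$ from Lemma~\ref{tower} now fill $\G(D)$, and Corollary~\ref{system} applies. In general, take $\ell\in D$ with $\ell>\R$ and construct the $Z_i$ for $D\circ\ell^{\inv}\subseteq H\circ\ell^{\inv}$. Then apply Corollary~\ref{system} to the germs $Z_i\circ\ell$, with $D_i=D$, $\phi_i=\log\ell'$, and $\varepsilon_i=1$.
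\end{proof}

\subsection*{Case (N)}
Here the successive edges are distinct, so the relations $Z_{i+1}\prec Z_i$ will be automatic.

\begin{prop}\label{caseN}
Let $D_i$, $\phi_i$, $\varepsilon_i$ be as in \textup{(N)}. Suppose $\G(D_0)$ has a filler, and $\cf(D_0)$, $\ci(H^{>D_0})$ are not both in $\Sp$. Then $\G(D_0)$ is filled by an analytic $H$-hardian germ.
\end{prop}
\begin{proof}
Choose $\sigma_0=\pm1$ such that the cofinality of the lower part of $\sigma_0\G(D_0)$ is not in $\Sp$. Put
\[ \sigma_{i+1}:=\sigma_i\varepsilon_i,\qquad \G_i:=\sigma_i\G(D_i),\qquad F_i(u):=\sigma_i\exp(\phi_i+\sigma_iu). \]
The map $F_i$ is pointwise increasing and carries $\G_{i+1}$ to $\sigma_i\G(D_i')$. By Lemma~\ref{der}(i), the lower parts of all $\G_i$ therefore have the same cofinality. We note:
\begin{enumerate}
\item[(a)] if $u$ fills $\G_{i+1}$, then each antiderivative of $F_i(u)$ fills $\G_i$;
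\item[(b)] below each filler of $\G_i$ is a filler $g$ with $g'=F_i(u)$ for a filler $u$ of $\G_{i+1}$;
\item[(c)] if $u$ fills $\G_{i+1}$, $\tilde u\ge u+1$, $v'=F_i(u)$, and $\tilde v'=F_i(\tilde u)$, then $\tilde v-v\to+\infty$.
\end{enumerate}
Items (a) and (b) restate Lemma~\ref{der}(ii), (iii). For (c), use $F_i(\tilde u)-F_i(u)\ge|F_i(u)|/2$ and $|v|\to\infty$. By repeated use of (b) we obtain fillers $g_i$ of $\G_i$ and $u_{i+1}$ of $\G_{i+1}$ with
\[ g_i'\ =\ F_i(u_{i+1}),\qquad g_{i+1}\ \le\ u_{i+1}-1. \]
An \emph{$n$-chain} is a tuple $(p_0,\dots,p_n)$ with $p_n=g_n$ and $p_i'=F_i(p_{i+1})$ for $i<n$. By (a), each $p_i$ then fills $\G_i$. By (c) and downward induction on $i$,
\begin{equation}\label{chains}
\text{if $p$ is an $n$-chain and $r$ an $(n+1)$-chain, then $p_i-r_i\to+\infty$ for $i\le n$.}
\end{equation}
Fix an $n$-chain $r^n$ for each $n$. Lemma~\ref{roth} gives a filler $q_i$ of $\G_i$ with $q_i\le r_i^n$ for all $n\ge i$. Fix representatives of all these germs.

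We now choose reals $T_n$ with $T_{n+1}\ge T_n+1$, and define $X_0,\dots,X_n$ on $[T_n,T_{n+1}]$, in such a way that for each $n$:
\begin{enumerate}
\item[(1)] on $[T_n,\infty)$, the equations of the chain $r^n$ hold, $q_i\le r_i^n$ for $i\le n$, and $g_i'\ge F_i(g_{i+1})$ for $i<n$;
\item[(2)] $r_i^n(T_n)\le X_i(T_n)\le g_i(T_n)$ for $i<n$.
\end{enumerate}
Any large $T_0$ will do. Given $T_n$, let $p$ be the $n$-chain on $[T_n,\infty)$ with $p_i(T_n)=X_i(T_n)$ for $i<n$. Since the $F_i$ are increasing, downward induction on $i$ gives
\[ q_i\ \le\ r_i^n\ \le\ p_i\ \le\ g_i\quad\text{on $[T_n,\infty)$}\qquad(i\le n). \]
Put $X_i:=p_i$ on $[T_n,T_{n+1}]$ for $i\le n$. By \eqref{chains}, conditions (1) and (2) hold for $n+1$ if $T_{n+1}$ is large enough.

The resulting $X_i$ is continuous on $[T_i,\infty)$, with $q_i\le X_i\le g_i$ there, and $X_i'=F_i(X_{i+1})$ on $[T_{i+1},\infty)$. So $Z_i:=\sigma_iX_i$ fills $\G(D_i)$, and $Z_i'=\exp(\phi_i+\varepsilon_iZ_{i+1})$. For $h\in D_i\setminus D_{i+1}$ we have $Z_{i+1}\prec h\prec Z_i$. Now use Corollary~\ref{system}.
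\end{proof}

\subsection*{Finishing the proofs}
Let $H$ and the gap be as in Theorem~\ref{thmA}, and suppose (i), (ii), (iii) all fail. If $\alpha=\beta$, then $\alpha=\omega$ and \cite[Theorem~A]{AD} applies. If $\alpha\ne\beta$, then the gap is not logarithmic, since otherwise (iii) would hold. Lemma~\ref{structure} and Propositions~\ref{caseW} and~\ref{caseN} give an equivalent gap that is filled by an analytic $H$-hardian germ. Hence so is the given gap. \qed

\medskip\noindent
The same proof works with ``smooth'' in place of ``analytic'', and with ``analytic'' omitted; for countable gaps use the corresponding results of \cite{AD,ADHfgh}.

\begin{proof}[Proof of Corollary~\ref{corB}]
One direction is trivial. Let $L$ consist of the elements of a maximal Hardy field extension of $H$ that are d-algebraic over $H$. Then $L$ is Liouville closed, is analytic by (F4), and has $\ci(L^{>\R})=\omega$ by \cite[Corollary~3.13]{ADHfgh}. We may assume that no element of $L$ lies between $A$ and $B$.

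If $A<B$ is a gap in $L$, then none of (i)--(iii) holds, so Theorem~\ref{thmA} applies. In this case Lemma~\ref{roth} provides a filler when $|A|,|B|<\fb$. Otherwise a translation, reflection, and inversion, as needed, reduce us to the case that $B=\emptyset$ and $A$ is cofinal in $L$. Then use (F3), noting that $A$ is bounded if $|A|<\fb$.
\end{proof}

\section{Gaps That Cannot Be Filled}\label{sec:C}

\noindent
By Boshernitzan \cite{Bos}, there is a hardian $E\in\Cc^\infty$ with $E\to+\infty$ and
\[ E(x+1)\ =\ \exp E(x); \]
one can take Kneser's analytic solution \cite{Kne}. Then $E\ge\exp_k(x)$ and $E^k\prec E(x+\frac12)$ for all $k$. Also $E\preceq E^{(k)}\prec E^2$, and $E^{(k)}$ is eventually positive. We write $E(u)$ for $E\circ u$. We also fix a smooth $\chi\colon[0,1]\to[0,1]$ with $\chi=0$ on $[0,\frac13]$ and $\chi=1$ on $[\frac23,1]$.

\subsection*{Perturbing $E$}
Call $u\in\Cc^\infty$ \emph{admissible} if $u'$ eventually lies between two positive constants, and $u^{(k)}\preceq E(u-m)$ for all $k\ge1$ and all $m$.

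\begin{lemma}\label{perturb}
Let $(u_j)$ be a family of admissible germs such that $E(u_i-k)$ and $E(u_j-l)$ are comparable for all $i\neq j$ and all $k,l\in\N$. Then the $E(u_j)$ are differentially independent over $\R$ and generate a Hardy field over $\R$. Each element of this field is $\preceq E(u_j)^N$ for some $j$ and $N$.
\end{lemma}
\begin{proof}
Put $E_0:=\log E$ and $E_{k+1}:=\log E_k'$. These germs are hardian. Since $h\preceq h'\preceq h^2$ for hardian $h\ge\ex^x$, we have $E_k\asymp E(x-k-1)$.

Let $u$ be admissible, and let $\mathcal B$ be the set of $b\in\Cc^\infty$ with $b^{(k)}\preceq E(u-m)$ for all $k$, $m$. This is a differential ring containing $u'$. It contains $F\circ u$ if $F$ and all its derivatives are bounded. It contains $\log b$ if $b\in\mathcal B$ lies between two positive constants. Put $Z_0:=E_0(u)$ and $Z_{k+1}:=\log Z_k'$. We claim that $b_k:=Z_k-E_k(u)\in\mathcal B$. Assuming this for $k$, we have
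\[ Z_k'\ =\ E_k'(u)\big(u'+b_k'/E_k'(u)\big). \]
Here $b_k'/E_k'(u)$ tends to $0$. It lies in $\mathcal B$, because the hardian germ $1/E_k'\prec1$ has bounded derivatives. So $Z_{k+1}$ is defined and $b_{k+1}\in\mathcal B$.

Thus $Z_k\asymp E(u-k-1)$. We also have $\ex^{Z_0}=E(u)$ and $\ex^{Z_{k+1}}=(\ex^{Z_k})^\dagger$. Now apply Lemma~\ref{hardian}, with $H=\R$, to the germs $Z_k$ of all the $u_j$ together.
\end{proof}

\subsection*{Proof of Theorem~\ref{thmC}(1)}
The hypothesis provides sets $P_\xi,Q_\xi\subseteq\N$ ($\xi<\kappa$) with $P_\xi\cap Q_\xi=\emptyset$ and the following properties. For $\xi<\zeta$, the sets $P_\xi\setminus P_\zeta$ and $Q_\xi\setminus Q_\zeta$ are finite, and $P_\zeta\setminus P_\xi$ is infinite. No $S\subseteq\N$ makes all $P_\xi\setminus S$ and all $Q_\xi\cap S$ finite. We arrange $P_0=Q_0=\emptyset$. We shall code these sets into second derivatives, where a hardian filler would have to separate them.

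Put $R_\xi:=P_\xi\cup Q_\xi$ and
\[ h_\xi(n)\ :=\ \begin{cases} n-|R_\xi\cap[0,n)| &\text{if $n\in R_\xi$,}\\ 4n-|R_\xi\cap[0,n)| &\text{otherwise.}\end{cases} \]
So $h_\xi(n)$ lies in $[0,n]$ in the first case and in $[3n,4n]$ in the second, and $h_\xi-h_\zeta\to+\infty$ for $\xi<\zeta$. Below, $n$ is large. Set $p_n:=n^3$ and
\[ k_\xi(t)\ :=\ h_\xi(n)+\big(h_\xi(n+1)-h_\xi(n)\big)\,\chi\!\left(\frac{t-p_n}{p_{n+1}-p_n}\right)\qquad(p_n\le t\le p_{n+1}). \]
All derivatives of $k_\xi$ of positive order tend to $0$, and $k_\xi=h_\xi(n)$ on $[p_n-1,p_n+1]$. Take $b\in\Cc^\infty(\R)$ supported in $[-1,1]$, with $|b'|\le\frac12$, $b(0)=b'(0)=0$, and $b''(0)=1$. Put $r_n:=E(p_n+2n)$ and
\[ \theta_\xi(t):=t+\sum_{n\in P_\xi}\frac{b\big(r_n(t-p_n)\big)}{r_n},\qquad \sigma_\xi:=(x+k_\xi)\circ\theta_\xi,\qquad L_\xi:=E(\sigma_\xi). \]
Each $\theta_\xi$ maps $I_n:=[p_n-1/r_n,p_n+1/r_n]$ onto itself and is the identity outside these intervals. For $\xi<\zeta$ we have $\sigma_\xi-\sigma_\zeta\to+\infty$.

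\medskip\noindent
\emph{Claim: for $\xi\le\zeta$, the germ $u:=\sigma_\xi\circ\theta_\zeta^{\inv}$ is admissible.}

\medskip\noindent
The condition on $u'$ is clear. Outside the $I_n$ with $n\in P_\zeta\setminus P_\xi$ we eventually have $u=x+k_\xi$. For large $n\in P_\zeta\setminus P_\xi$ we have $n\notin R_\xi$, since $P_\zeta\cap Q_\xi$ is finite. So on $I_n$ we have $u=\theta_\zeta^{\inv}+h_\xi(n)\ge p_n+3n-1$. There $u^{(k)}=O(r_n^{k-1})$ for $k\ge 1$, and $r_n^{k-1}\le E(u-n+2)$ for large $n$. This proves the claim.

Put $s:=L_0^{\inv}$ and $\lambda_\xi:=L_\xi\circ s$, so $\lambda_0=x$. Let $0=\xi_0<\dots<\xi_m=\zeta$ be given. By the claim and Lemma~\ref{perturb}, the germs $L_{\xi_j}\circ\theta_\zeta^{\inv}$ are differentially independent over $\R$ and generate a Hardy field. Its elements are bounded by powers of $L_0\circ\theta_\zeta^{\inv}$. Composing this field with the inverse of $L_0\circ\theta_\zeta^{\inv}$ gives a Hardy field that contains the $\lambda_{\xi_j}$ and whose elements are bounded by powers of $x$. Hence $K:=\R\langle\lambda_\xi:\xi<\kappa\rangle$ is a bounded Hardy field. The $\lambda_\xi$ with $\xi>0$ are differentially independent over $\R(x)$: a relation among them would transform by the chain rule into a relation among the $L_{\xi_j}\circ\theta_\zeta^{\inv}$.

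Let $\ell_0:=x$, and let $\ell_\xi$ ($\xi>0$) be analytic copies of the $\lambda_\xi$ as in Lemma~\ref{copy}, with $K_0=\R(x)$. Let $H$ be the analytic Hardy field they generate over $\R$. Then $\ell_\zeta\prec\ell_\xi$ for $\xi<\zeta$. From $x\prec L_\xi$ and $1\prec L_\xi'\prec L_\xi^2$ we obtain
\[ 1\prec s\prec\lambda_\xi\sim\ell_\xi,\qquad \ell_\xi'/\ell_\xi^2\ \prec\ s'\ \prec\ \ell_\xi'. \]
So $s$ fills the first pair in the theorem, and $s'$ fills the second.

Suppose an $H$-hardian germ $y$ fills the first pair. For $\Cc^2$-germs $u,v\to+\infty$ with eventually positive derivatives, put
\[ \Delta(u,v)\ :=\ \frac{u''/u'-v''/v'}{v'}\ =\ \frac{Y''}{Y'}\circ v,\qquad\text{where }Y:=u\circ v^{\inv}. \]
The germ $Y=y\circ\ell_\xi^{\inv}$ is hardian with $1\prec Y\le x$, so $Y''/Y'\preceq1$. Thus $\Delta(y,\ell_\xi)\preceq1$. By the closeness of $\ell_\xi$ to $\lambda_\xi$, also $\Delta(y,\lambda_\xi)\preceq1$. For $z:=y\circ L_0$ this gives $\Delta(z,L_\xi)\preceq1$, that is,
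\[ z''/z'\ =\ L_\xi''/L_\xi'+O(L_\xi'). \]
We evaluate this at $p_n$ for $n\in R_\xi$. There $\sigma_\xi\le p_n+n$ and $\sigma_\xi'=1$, so $L_\xi'=E'(\sigma_\xi)$ and $(E''/E')(\sigma_\xi)$ are $o(r_n)$. Moreover, $\sigma_\xi''(p_n)$ equals $r_n$ if $n\in P_\xi$ and $0$ if $n\in Q_\xi$. So $z''(p_n)/\big(r_nz'(p_n)\big)$ tends to $1$ along $P_\xi$ and to $0$ along $Q_\xi$. The set $S$ of $n$ for which this quotient exceeds $\frac12$ makes all $P_\xi\setminus S$ and $Q_\xi\cap S$ finite, a contradiction.

Finally, suppose an $H$-hardian $\gamma$ fills the second pair. If $\int^\infty\gamma=\infty$, then any antiderivative of $\gamma$ is $H$-hardian and fills the first pair. Otherwise the same holds for $t\mapsto1/\int_t^\infty\gamma$. Both are impossible. \qed

\begin{cor}\label{hausdorff}
Let $M$ be a maximal or maximal analytic Hardy field extension of this $H$. Then $\ci(M^{>\R})=\kappa$, and $M$ has a Hausdorff field extension in which it is not dense.
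\end{cor}
\begin{proof}
The $\ell_\xi$ are coinitial in $M^{>\R}$. So each $h\in M$ satisfies $h<_{\ex}s$ or $s+1<_{\ex}h$. As $M$ is real closed, $P(s)$ is a unit of $\Cc$ for all nonzero $P\in M[Y]$. Thus $M(s)$ is a Hausdorff field, and no element of $M$ lies between $s$ and $s+1$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thmC}(2)}
Take unbounded increasing sequences $(f_\xi)_{\xi<\alpha}$ and $(g_\zeta)_{\zeta<\beta}$ in $\N^\N$. Passing to subsequences and partial sums, we arrange that each term $f$ is a strictly increasing function with $f(k)\ge2k$, and that $f(k)<\tilde f(k)$ eventually if $\tilde f$ comes after $f$ in the same sequence. Below, $p$ is a large integer. Put
\[ n_f(p)\ :=\ \max\{k:f(k)\le p\}, \]
so $n_f(p)\le p/2$ and $n_f(p)\to\infty$. For $m\le p/2$ put $\delta(p,m):=1/E(p-m)$. Then
\begin{equation}\label{delta}
p\,\delta(p,m-1)\ =\ o\big(\delta(p,m)\big)\quad\text{as $p\to\infty$, uniformly in $m$.}
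\end{equation}

Take $c\in\Cc^\infty(\R)$ supported in $[-1,1]$, with $0\le c\le c(0)\le1$, $c(0)>0$, and $|c'|\le\frac12$. In $[p,p+\frac13]$ choose pairwise disjoint closed intervals, one for each $m\le p/2$, with center $q(p,m)$ and radius $\delta(p,m)$. Let $c_{p,m}(t):=\delta\,c\big((t-q)/\delta\big)$, where $q=q(p,m)$ and $\delta=\delta(p,m)$. Put
\[ w\ :=\ x+\sum_p\sum_{m}c_{p,m},\qquad w_f\ :=\ x+\sum_p\sum_{m\ge n_f(p)}c_{p,m}. \]
Next, put $\rho_f(p):=\big(p+1-f(n)\big)\delta(p,n)$ with $n=n_f(p)$. Extend $\rho_f$ to a smooth function by
\[ \rho_f(p+t)\ :=\ \rho_f(p)+\big(\rho_f(p+1)-\rho_f(p)\big)\chi(t)\qquad(0\le t\le1). \]
Finally, set
\[ u_\xi\ :=\ w_{f_\xi}-\rho_{f_\xi},\qquad v_\zeta\ :=\ w_{g_\zeta}+\rho_{g_\zeta}. \]
These germs are $x+o(1)$. They are admissible: on $[p,p+1]$ the $k$th derivative of $w_f$ is $O\big(E(p-n_f(p))^k\big)$ for $k\ge1$, and all derivatives of $\rho_f$ tend to $0$.

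Write $u\ll v$ if $v-u\ge1/E(x-m)$ for all $m$. We claim that
\begin{equation}\label{order}
u_\xi\ \ll\ u_{\xi'}\ \ll\ w\ \ll\ v_{\zeta'}\ \ll\ v_\zeta\qquad(\xi<\xi',\ \zeta<\zeta').
\end{equation}
Let $\tilde f$ come after $f$ in one of the two sequences, and put $n:=n_f(p)$. For large $p$ we have $n_{\tilde f}(p)\le n$, and $\rho_f(p)-\rho_{\tilde f}(p)\ge\delta(p,n)/2$. To see the latter, use $f(n)<\tilde f(n)$ if $n_{\tilde f}(p)=n$, and \eqref{delta} otherwise. Also, $|w_f-w_{\tilde f}|$ and $|w_f-w|$ are at most $\delta(p,n-1)$ on $[p,p+\frac13]$ and vanish on $[p+\frac13,p+1]$. So on $[p,p+1]$, both $\rho_f-\rho_{\tilde f}-|w_f-w_{\tilde f}|$ and $\rho_f-|w_f-w|$ are at least
\[ \tfrac14\min\big\{\delta\big(p,n_f(p)\big),\ \delta\big(p+1,n_f(p+1)\big)\big\}. \]
Since $n_f(p)\to\infty$, this proves \eqref{order}.

If $u\ll v$ are both $x+o(1)$, then $E(u-k)\prec E(v-k)$ for all $k$, because
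\[ \log\frac{E(v-k)}{E(u-k)}\ \ge\ E'(x-k-2)(v-u)\ \ge\ \frac{E'(x-k-2)}{E(x-k-3)}\ \to\ \infty. \]
For $k\ne l$ the germs $E(u-k)$ and $E(v-l)$ are clearly comparable. So by Lemma~\ref{perturb}, the $E(u_\xi)$ and $E(v_\zeta)$ are differentially independent and generate a Hardy field, bounded by $E(x+2)$. Lemma~\ref{copy} gives analytic $a_\xi\sim E(u_\xi)$ and $b_\zeta\sim E(v_\zeta)$ that generate a Hardy field. The $a_\xi$ strictly increase, the $b_\zeta$ strictly decrease, and $E(w)$ lies between them. It remains to show that no hardian germ does.

Suppose the hardian germ $y=E(z)$ does. Then $u_\xi\le z\le v_\zeta$ for all $\xi$, $\zeta$. Each $E(z-k)=\log_k(y)$ is hardian and $\ge x^2$, and so is eventually convex. Take integers $m(p)\le p/2$ tending to infinity such that $E(z-m(p)-2)$ is convex on $[p,\infty)$.

For each infinite $P\subseteq\N$, each of our two sequences has a term $f$ with $n_f(p)<m(p)$ for infinitely many $p\in P$. Otherwise every term would satisfy $f(m(p))\le p$ for almost all $p\in P$, and so would be eventually bounded by $k\mapsto\min\{p\in P:m(p)\ge k\}$. Using this twice, we obtain $\xi$, $\zeta$ and infinitely many $p$ with $n_{f_\xi}(p),n_{g_\zeta}(p)<m(p)$.

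For such $p$, put $m:=m(p)$, $q:=q(p,m)$, and $\delta:=\delta(p,m)$. By \eqref{delta}, both $u_\xi$ and $v_\zeta$ equal $x+c_{p,m}+o(\delta)$ on $[q-\delta,q+\delta]$, and hence so does $z$. With $t:=q-m-2$, convexity gives
\[ 2E\big(t+c(0)\delta+o(\delta)\big)\ \le\ E\big(t+\delta+o(\delta)\big)+E\big(t-\delta+o(\delta)\big). \]
On $[t-2\delta,t+2\delta]$ we have $0\le E''\le E(p-m-1)^2=o(1/\delta)$. So Taylor's formula yields $2c(0)\delta E'(t)\le o(\delta)\big(E'(t)+1\big)$. This is absurd, as $E'(t)\ge1$. \qed

\section{Cauchy Gaps}\label{sec:D}

\noindent
\emph{In this section $H$ is an unbounded Hardy field, unless said otherwise.} Then $\cf(H)>\omega$. So if a coinitial subset of $H^>$ is split into countably many parts, then one part is coinitial. This lets us make eventual inequalities hold on a fixed halfline for coinitially many $\varepsilon\in H^>$. We also note:
\begin{enumerate}
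\item[($*$)] If $X\subseteq H^>$ is coinitial and all $\varepsilon\in X$ are positive and decreasing on $[t_0,\infty)$, then some sequence in $X$ tends to $0$ uniformly on some $[t_1,\infty)$.
\end{enumerate}
Indeed, otherwise $\inf_{\varepsilon\in X}\varepsilon(t)$ is a positive decreasing function of $t\ge t_0$, and its reciprocal bounds $H$.

\subsection*{The closure of a Hardy field}
Let $\overline H$ be the set of $f\in\Cc$ such that for each $\varepsilon\in H^>$ there is $h\in H$ with $|f-h|\le\varepsilon$. It contains all fillers of \emph{cauchy} gaps of $H$, that is, of gaps $A<B$ with $B-A$ coinitial in $H^>$.

\begin{prop}\label{closure}
$\overline H$ is a Hardy field.
\end{prop}
\begin{proof}
Clearly $\overline H$ is a ring. Let $f\in\overline H$, $f\ne0$. By ($*$) there is $\varepsilon\in H^>$ for which $|f|\le\varepsilon$ fails. Take $h\in H$ with $|f-h|\le\varepsilon/4$. Then $|h|\ge\varepsilon/2$, so $|f|\ge\varepsilon/4$. It follows that $1/f\in\overline H$.

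It remains to show that $f\in\Cc^1$ and $f'\in\overline H$. Subtracting an element of $H$, we arrange $|f|\le1$. For $\varepsilon\prec1$ in $H^>$ take $h_\varepsilon\in H$ with $|f-h_\varepsilon|\le\varepsilon$. Then $h_\varepsilon\preceq1$, so $h_\varepsilon''\prec1$. Take a coinitial $X\subseteq H^>$ and $t_0$ such that for all $\varepsilon\in X$, on $[t_0,\infty)$: $\varepsilon$ is positive and decreasing, $h_\varepsilon$ is $\Cc^2$, $|f-h_\varepsilon|\le\varepsilon$, and $|h_\varepsilon''|\le1$. Landau's inequality $\|u'\|^2\le4\|u\|\,\|u''\|$ for sup norms on $[t,\infty)$ gives
\[ \big(h_\varepsilon'(t)-h_\delta'(t)\big)^2\ \le\ 8\big(\varepsilon(t)+\delta(t)\big)\qquad(\varepsilon,\delta\in X,\ t\ge t_0). \]
Let $\delta$ run through a sequence as in ($*$). Then on $[t_1,\infty)$ we have $h_\delta\to f$, and $h_\delta'$ converges uniformly. So $f$ is $\Cc^1$ there, and $(f'-h_\varepsilon')^2\le8\varepsilon$ for all $\varepsilon\in X$.
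\end{proof}

\noindent
Thus cauchy gaps in unbounded Hardy fields are never exceptional, if we ask only for a hardian filler: every continuous filler is $H$-hardian.

\subsection*{Proof of Theorem~\ref{thmD}}
Let $M$ be a maximal analytic Hardy field. By \cite[Theorem~B]{AD}, $M$ is dense in each of its Hardy field extensions, so these all lie in $\overline M$. By Proposition~\ref{closure}, $\overline M$ is therefore the only maximal Hardy field containing $M$.

For the second statement, take a hardian $f\notin\Cc^\infty$ (Gokhman \cite{Gok}) and an unbounded family $(\phi_\xi)_{\xi<\fb}$ in $\Cc$. We choose analytic germs $g_\xi$ ($\xi<\fb$) recursively, such that each $K_\xi:=\R\langle f,g_\nu:\nu<\xi\rangle$ is a Hardy field. Given $K_\xi$, the field $\Li(K_\xi)$ is bounded by (F2). So (F3) gives a $K_\xi$-hardian $z_\xi>K_\xi$ with $z_\xi\ge\phi_\xi$, d-transcendental over $K_\xi$. Lemma~\ref{copy}, applied to $f+1/z_\xi\in K_\xi\langle z_\xi\rangle$, gives a $K_\xi$-hardian analytic $g_\xi$ with $g_\xi-f\sim1/z_\xi$.

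Then $z_\xi\prec z_\zeta$ for $\xi<\zeta$, so $g_\xi-g_{\xi+1}\sim1/z_\xi$. Let $M$ be a maximal analytic Hardy field containing all $g_\xi$. The germs $1/(g_\xi-g_{\xi+1})$ form an unbounded increasing sequence, which is therefore cofinal in $M$. Hence $\cf(M)=\fb$ and $f\in\overline M\setminus M$. (The same argument applies to a maximal smooth Hardy field containing all $g_\xi$.)

Finally, suppose $\fb=2^{\aleph_0}$, and enumerate $\Cc^{<\infty}$ as $(f_\xi)_{\xi<\fb}$. We build an increasing chain of analytic Hardy fields $H_\xi$, starting with $\R$, taking unions at limits, and adjoining at most one germ at each step. By (F2) all $H_\xi$ are bounded.

If $f_\xi$ is not $H_\xi$-hardian, we adjoin nothing. If $f_\xi$ is $H_\xi$-hardian and d-algebraic over $H_\xi$, then it is analytic by (F4), and we adjoin it. In the remaining case put $K:=H_\xi\langle f_\xi\rangle$, a bounded Hardy field. Take $b\in\Cc^\infty$, a sum of disjointly supported bumps of alternating signs going off to infinity, so small that $b^{(n)}\prec h$ for all $n$ and $h\in K^\times$. By (F1) there is an analytic $g$ so close to $f_\xi+b$ that $g-f_\xi$ is also small in this sense and changes sign at arbitrarily large arguments. By Lemma~\ref{copy}, $g$ is $H_\xi$-hardian, and we adjoin it. Then $f_\xi$ is not $H_{\xi+1}$-hardian.

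Thus any germ that is hardian over $\bigcup_\xi H_\xi$ belongs to this field. \qed

\section{Set-Theoretic Consequences}\label{sec:set}

\noindent
We assume that ZFC is consistent. The numbers (1)--(6) below refer to the questions in \cite[Section~8]{AD}.

\subsection*{Cofinalities}
In this subsection ``maximal'' may be read throughout as ``maximal analytic''.

\begin{cor}\label{bigb}
Suppose $\fb>\omega_1$. Then no maximal Hardy field is isomorphic to the ordered field $\mathbf{No}(\omega_1)$ of surreal numbers of countable length. Some maximal Hardy field $M$ has $\ci(M^{>\R})=\omega_1<\cf(M)$ and a gap of character $(\omega,\mu^*)$ with $\mu>\omega_1$.
\end{cor}
\begin{proof}
Maximal Hardy fields have cofinality $\ge\fb$, whereas $\mathbf{No}(\omega_1)$ has cofinality $\omega_1$. Take $M$ as in Corollary~\ref{hausdorff}, with $\kappa=\omega_1$. Let $D$ be the convex subgroup of $M$ generated by the $\exp_n(x)$, and $\mu:=\ci(M^{>D})$. If $\mu<\fb$, then $\G(D)$ has a filler by Lemma~\ref{roth}, and Proposition~\ref{caseW} contradicts the maximality of $M$.
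\end{proof}

\noindent
This answers (2), (5), and (6). The next result answers (1) and (4).

\begin{cor}
It is consistent that there are maximal Hardy fields $M_1$, $M_2$ with $\ci(M_1^{>\R})\ne\ci(M_2^{>\R})$. Likewise with $\cf(M_1)\ne\cf(M_2)$. In either case $M_1$ and $M_2$ are not isomorphic, even as ordered fields.
\end{cor}
\begin{proof}
By a theorem of Kunen it is consistent that $\mathcal P(\N)/\mathrm{fin}$ has an $(\omega_2,\omega_2^*)$-gap; see \cite[Section~4]{Baum} and \cite{Sch}. In such a model apply Corollary~\ref{hausdorff} with $\kappa=\omega_1$ and with $\kappa=\omega_2$.

For cofinalities, start with a model of $\fb=\omega_2$, and in it a maximal analytic Hardy field $M$ of cofinality $\omega_2$ (Theorem~\ref{thmD}). Add $\omega_1$ Cohen reals. In the extension $\fb=\omega_1$, so Theorem~\ref{thmD} gives a maximal analytic Hardy field of cofinality $\omega_1$. The germs in $M$, reinterpreted, still form an analytic Hardy field of cofinality $\omega_2$. It is still unbounded, since Cohen forcing preserves unboundedness of increasing sequences of uncountable regular length. An unbounded Hardy field is cofinal in all its Hardy field extensions, so maximal extensions of the two fields have different cofinalities.
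\end{proof}

\subsection*{Completeness and composition}
Todorcevic's Open Coloring Axiom (OCA) concerns a separable metrizable space $Y$ and an open set $W$ of unordered pairs from $Y$. It says that either $Y$ has an uncountable subset all of whose pairs are in $W$, or $Y$ is a countable union of sets containing no pair from $W$. It is consistent with $2^{\aleph_0}=\omega_2$ and implies $\fb=\omega_2$; see \cite[Chapter~8]{Tod}. The next lemma adapts his argument on gaps in $\N^\N$.

\begin{lemma}\label{oca}
Assume \textup{OCA}. Let $\kappa>\omega_1$ be regular, and let $a_\xi,b_\xi\in\Cc$ satisfy $a_\xi<_{\ex}a_\zeta<_{\ex}b_\zeta<_{\ex}b_\xi$ for $\xi<\zeta<\kappa$. Then there are a cofinal $X\subseteq\kappa$ and $t_0$ such that $a_\xi\le b_\zeta$ on $[t_0,\infty)$ for all $\xi,\zeta\in X$.
\end{lemma}
\begin{proof}
Take a cofinal $Y\subseteq\kappa$ and $t_0$ such that $a_\xi<b_\xi$ are continuous on $[t_0,\infty)$ for all $\xi\in Y$. Identify $\xi\in Y$ with $(a_\xi,b_\xi)$, and give $Y$ the topology of locally uniform convergence on $[t_0,\infty)$. Let $W$ be the open set of pairs $\{\xi,\zeta\}$ such that $a_\xi(t)>b_\zeta(t)$ or $a_\zeta(t)>b_\xi(t)$ for some $t\ge t_0$. By OCA it suffices to show that each $Z\subseteq Y$ of size $\aleph_1$ has a pair outside $W$.

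Take $\nu<\kappa$ above $Z$. Shrinking $Z$ but keeping it uncountable, we get $t_1\ge t_0$ with $a_\xi\le a_\nu\le b_\xi$ on $[t_1,\infty)$ for all $\xi\in Z$. Some $\xi\in Z$ is not isolated in $Z$. For $\zeta\ne\xi$ in $Z$ close enough to $\xi$ we have $a_\xi<b_\zeta$ and $a_\zeta<b_\xi$ on $[t_0,t_1]$. Then $\{\xi,\zeta\}\notin W$.
\end{proof}

\begin{theorem}\label{ocathm}
Assume \textup{OCA}. Then:
\begin{enumerate}
\item[(i)] every maximal Hardy field is complete as an ordered field;
\item[(ii)] there is no unbounded Hardy field $H$ with $H^{>\R}$ closed under compositional inversion;
\item[(iii)] no maximal Hardy field, and no maximal analytic Hardy field, is closed under composition.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose the maximal Hardy field $H$ is not complete. By \cite[Lemma~4.7]{AD} it has a cauchy gap, of character $(\kappa,\kappa^*)$ with $\kappa=\cf(H)\ge\fb>\omega_1$. Apply Lemma~\ref{oca} to sequences $(a_\xi)$, $(b_\xi)$ determining this gap. Shrinking $X$ and increasing $t_0$, we arrange that $b_\xi-a_\xi$ is positive and decreasing on $[t_0,\infty)$ for all $\xi\in X$. The pointwise supremum $f$ of the $a_\xi$ ($\xi\in X$) satisfies $a_\xi\le f\le b_\xi$ on $[t_0,\infty)$ for $\xi\in X$. By ($*$), on some halfline $f$ is a uniform limit of continuous functions. So $f$ is a filler, and $f\in\overline H=H$ by Proposition~\ref{closure}. This contradiction proves (i).

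Suppose $H$ is a counterexample to (ii). Inversion reverses the ordering of $H^{>\R}$, so $\kappa:=\ci(H^{>\R})=\cf(H)>\omega_1$. Take a coinitial sequence $(\ell_\xi)_{\xi<\kappa}$ in $H^{>\R}$ with $\ell_\zeta\prec\ell_\xi$ for $\xi<\zeta$. Apply Lemma~\ref{oca} to $a_\xi:=\ell_\xi'/\ell_\xi^2$ and $b_\xi:=\ell_\xi'$. Then $\gamma:=\inf_{\xi\in X}b_\xi$ is upper semicontinuous, and $a_\xi\le\gamma\le b_\xi$ eventually, for all $\xi$. Put $f(t):=\int_{t_0}^t\gamma$ if $\int^\infty\gamma=\infty$, and $f(t):=1/\int_t^\infty\gamma$ otherwise. Then $f$ is continuous, eventually strictly increasing, and tends to infinity, and $f\le\ell_\xi$ for all $\xi$. So $f^{\inv}$ bounds $H$, a contradiction.

For (iii), suppose $H$ is maximal or maximal analytic, and $H\circ h\subseteq H$ for all $h\in H^{>\R}$. For such $h$, the Hardy field $H\circ h^{\inv}$ contains $H$ and is analytic if $H$ is. So it equals $H$, and $h^{\inv}\in H$. This contradicts (ii).
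\end{proof}

\noindent
Part (i) answers (3). If in addition $2^{\aleph_0}=\omega_2$, then Theorem~\ref{thmD} gives a complete maximal Hardy field that is analytic. Part (ii) shows that ZFC cannot prove the existence of a maximal Hardy field $H$ with $H^{>\R}$ closed under inversion, which is asked about at the end of \cite[Section~8]{AD}. We do not know whether such a field exists under CH, nor whether ZFC alone yields a maximal Hardy field that is analytic.

\end{document}
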